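# A strict and stable form of Tomaszewski's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a Rademacher sum of variance 1. Keller and Klein proved Tomaszewski's conjecture that $\Pr[|S|\le1]\ge\frac12$. We prove the stronger inequality $\Pr[|S|<1]\ge\frac12$ for all $S$ outside an explicit list, on which it fails. We also determine $\Pr[|S|\le 1]-\frac12$ up to an absolute constant factor, and so find all equality cases. The proof is self-contained and gives a short new proof of the Keller–Klein theorem.

## 1. Introduction

Let $a_1\ge\dots\ge a_n>0$ with $\sum a_i^2=1$, and put $a_i=0$ for $i>n$. Let $\varepsilon,\varepsilon',\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs, and set
$$S=\sum_i a_i\varepsilon_i,\qquad S_1=S-a_1\varepsilon_1 .$$

**Previous results.** Tomaszewski [7] asked whether $\Pr[|S|\le1]\ge\frac12$. Holzman and Kleitman [8] proved the sharp bound $\Pr[|S|<1]\ge\frac38$ for $n\ge2$. For $\Pr[|S|\le1]$, Boppana and Holzman [3] obtained $\frac{13}{32}$, Boppana, Hendriks and van Zuijlen [2] obtained $0.4276$, and Dvořák, van Hintum and Tiba [4] obtained $0.46$. Keller and Klein [9] proved the optimal bound $\frac12$ by a long case analysis that includes computer-aided checks.

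The constant $\frac12$ cannot be raised, but two questions remain.

- *When is it attained?* Keller and Klein note that equality holds if $a_1+\min|S_1|>1$, and that they know no other examples.
- *When does it hold for the open interval?* They prove $\Pr[|S|<1]\ge\frac12$ for $a_1\le0.31$, and note that this fails for four and for nine equal coefficients.

**New results.** We answer both questions. Call $a=(a_i)$ *exceptional* if it is one of
$$N=\tfrac13(\underbrace{1,\dots,1}_{9}),\qquad E_m=\tfrac1{m+1}(m-1,\underbrace{2,\dots,2}_{m})\quad(m=1,3,5,\dots).$$
Zero entries are ignored, so $E_1=(1)$ and $E_3=(\frac12,\frac12,\frac12,\frac12)$.

**Theorem 1.**

(a) *If $a$ is not exceptional, then*
$$\Pr[|S|<1]\ \ge\ \tfrac12+\tfrac1{1000}\Pr[|S_1|<1-a_1].$$
*The left side equals $\frac12-2^{-m}$ for $E_m$, and $\frac{63}{128}$ for $N$.*

(b) *For every $a$,*
$$\tfrac1{1000}\Pr[|S_1|\le1-a_1]\ \le\ \Pr[|S|\le1]-\tfrac12\ \le\ \tfrac12\Pr[|S_1|\le1-a_1].$$

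The upper bound in (b) is elementary, and shows that the lower bound always has the right order. The following consequences are immediate.

**Corollary 2.**

1. *$\Pr[|S|\le1]=\frac12$ if and only if $a_1+\min|S_1|>1$.*
2. *$\Pr[|S|<1]<\frac12$ if and only if $a$ is exceptional.*
3. *If $a\ne E_1,E_3$, the Holzman–Kleitman bound improves to $\Pr[|S|<1]\ge\frac{15}{32}$, which is sharp.*

The proof also gives $\Pr[|S|<1]\ge0.501$ whenever $a_1<\frac12$ and $a\neq N$. We have not optimized the constant $\frac1{1000}$. Seven equal coefficients show that it cannot exceed $\frac3{20}$.

**Method.** The main tool is a tail bound (Lemma 4) derived from the Stein identity that underlies the zero-bias transform [6]. We combine it with an induction in which two coefficients are merged into their sum or their difference. The reformulation in Section 3 is due to Dzindzalieta [5] (see also [9]). Step 1 of Section 6.2 adapts a stopping-time argument of [9], which goes back to [1].

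**Notation.** The *weights* of a Rademacher sum $Y$ are the absolute values of its nonzero coefficients. Put $q_Y(s)=\Pr[|Y|\ge s]$. For $s>0$ and real $w$, symmetry gives $\Pr[|w\varepsilon+Y|<s]=\Pr[|Y-w|<s]$ and
$$q_{w\varepsilon+Y}(s)=\Pr[Y\ge s-w]+\Pr[Y\ge s+w].\tag{1}$$
If $|w|<s$, the right side equals $\frac12\big(q_Y(s-w)+q_Y(s+w)\big)$.

## 2. A tail bound

Let $Y=\sum b_i\varepsilon_i$, with $b_i>0$, have variance $\sigma^2$. A *step* is a segment $[y,y']$ of length $2b_i$ for some $i$. A pair of functions $(f,\chi)$ is *admissible* for $Y$ if every step satisfies
$$\Delta(y,y'):=\frac{\chi(y)+\chi(y')}2-\frac{f(y')-f(y)}{y'-y}\ \ge0 .$$

**Lemma 3.** *With $Y_i=Y-b_i\varepsilon_i$,*
$$\sigma^2\,\mathbb E\chi(Y)-\mathbb E[Yf(Y)]=\sum_i b_i^2\,\mathbb E\,\Delta(Y_i-b_i,Y_i+b_i).\tag2$$
*In particular, $\mathbb E[Yf(Y)]\le\sigma^2\,\mathbb E\chi(Y)$ for admissible pairs.*

*Proof.* We have $\mathbb E[\varepsilon_if(Y)]=\frac12\mathbb E[f(Y_i+b_i)-f(Y_i-b_i)]$ and $\mathbb E\chi(Y)=\frac12\mathbb E[\chi(Y_i+b_i)+\chi(Y_i-b_i)]$. Multiply these by $b_i$ and $b_i^2$ respectively, and sum over $i$. ∎

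Below, $f$ is always continuous and piecewise smooth. The following pairs, and their nonnegative combinations, are admissible.

- **(A1)** $\chi$ is convex and $f'=\chi$.
- **(A2)** $\chi=\mathbf 1_I$ and $f'=\frac12\mathbf 1_I$, where $I$ is an interval such that every step meeting $I$ has an endpoint in $I$. We call $f$ a *ramp* for $I$.
- **(A3)** If all weights are at most $h$, then in (A2) we may raise $f'$ to 1 at the points of $I$ at distance more than $2h$ from its complement. Indeed, a step containing such a point lies in $I$.

Define
$$J(u)=\sum_{k\ge0}\frac{u^{2k+1}}{(2k+1)!!}=u+\frac{u^3}3+\frac{u^5}{15}+\frac{u^7}{105}+\frac{u^9}{945}+\cdots .$$
Then $J'(u)=1+uJ(u)$, and $J'$ is even and convex. For $u\ge0$ and $h>0$, put $s=u+2h$ and $c=(\sqrt{s^2+8}-s)/4$, so that $cs+2c^2=1$. Set
$$R(u,h)=\frac{s+c}{1+hc}\,\big(J(u)+hJ'(u)\big),\qquad Q(u,h)=\frac1{1+R(u,h)}.$$
Since $J(u)\le uJ'(u)$ and $cu<1$, we have
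$$cJ(u)\le J'(u).\tag3$$

As $s$ increases, $c$ decreases and $s+c$ increases. By (3), the ratio $(J+hJ')/(1+hc)$ increases with $h$ when $u$ and $c$ are held fixed. Hence $Q$ is decreasing in both arguments.

**Lemma 4.** *Let $Y$ be a Rademacher sum of variance at most $\sigma^2$, where $\sigma>0$.*

(i) *If all weights are at most $h$ and $s\ge2h>0$, then $q_Y(s)\le Q\big(\frac{s-2h}\sigma,\frac h\sigma\big)$.*

(ii) *If $s>0$ and all weights are less than $s$, then $q_Y(s)\le Q\big(0,\frac s{2\sigma}\big)$.*

*Proof.* The case $Y=0$ is trivial. By monotonicity of $Q$ and scaling, we may assume $\operatorname{Var}Y=\sigma^2=1$. In (ii), put $h=s/2$. Let $u=s-2h$ and
$$K=J'(u),\qquad F=\frac{J(u)+hK}{1+hc},\qquad\lambda=\frac{c^2F}{1+2c^2}.$$
By (3), $cF\le K$. Define an even function $\chi$ and an odd continuous function $f$ on three zones:

- *inner*, $|y|<u$: $\ \chi=f'=J'(y)$;
- *middle*, $u\le|y|<s$: $\ \chi=K$ and $f'=(K-cF)/2$;
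- *outer*, $|y|\ge s$: $\ \chi=f'=-cF+2\lambda(|y|-s)$.

We first show that $(f,\chi)$ is admissible. Subtract the (A1) pair given by the convex function $-cF+2\lambda(|y|-s)_+$, and call the remainder $(f_1,\chi_1)$. Put $L=K+cF$. On the inner zone, $f_1'=\chi_1=J'+cF\in[0,L]$. On the middle zone, $\chi_1=L$ and $f_1'=L/2$. On the outer zone, $\chi_1=f_1'=0$. We check the remainder according to the endpoints of a step.

- If both endpoints are inner, use convexity.
- If both are middle, use $f_1'\le L$.
- If one endpoint $y$ is inner and the other is middle, the average of $f_1'$ over the inner part of the step is at most $(\chi_1(y)+L)/2$, by convexity. On the middle part, $f_1'=L/2$ is smaller than this bound.
- If one endpoint is outer, the step avoids the inner zone, so $f_1'\le L/2$ on it. This suffices if the other endpoint is middle. If both are outer, they lie on the same side of 0, and $f_1'=0$ on the step.

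Next we bound $yf(y)-\chi(y)$ from below. On the inner zone it equals $-1$. On the middle zone it is at least $uJ(u)-K=-1$, because $f'\ge0$ there. Finally, $f(s)=J(u)+h(K-cF)=F$, so $f(y)=F-cF\xi+\lambda\xi^2$ for $y=s+\xi\ge s$. Expanding and using $cs+2c^2=1$ gives
$$yf(y)-\chi(y)=(s+c)F+\lambda\xi(\xi-2c)^2\ \ge\ R(u,h).$$
Lemma 3 now yields $0\ge R(u,h)\,q_Y(s)-(1-q_Y(s))$, as required. ∎

**Numerical convention.** Below, arguments of $Q$ are rounded down and values are rounded up. Each stated bound on $Q$ follows by replacing $J$ with its five displayed terms and using $J'=1+uJ$. It can be checked on a pocket calculator.

## 3. The induction

For a Rademacher sum $X'$ and a number $T'>0$, put
$$S'=\frac{(T'-1)\varepsilon+2X'}{T'+1}.\tag4$$
If $\operatorname{Var}X'\le T'$, then $\operatorname{Var}S'\le1$, with equality exactly when $\operatorname{Var}X'=T'$. Since $\Pr[|S'|<1]=\Pr[-T'<X'<1]$, we have
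$$2\Pr[|S'|<1]-1=\Pr[|X'|<1]-q_{X'}(T').\tag5$$
Similarly,
$$2\Pr[|S'|\le1]-1=\Pr[|X'|\le1]-\Pr[|X'|>T'].\tag6$$

Theorem 1 is clear for $n=1$. For $n\ge2$, the sum $S$ arises in (4) from
$$X=\frac{S_1}{1-a_1},\qquad T=\operatorname{Var}X=\frac{1+a_1}{1-a_1}.$$
Thus (6) gives the upper bound in (b).

For $E_m$ with $m\ge3$, the sum $X$ has $m$ weights equal to 1, and $T=m$. So $1\le|X|\le T$ and $q_X(T)=2^{1-m}$. For $N$, we have $T=2$, and $|X|$ takes the values $0,1,2,3,4$ with probabilities $\frac1{256}(70,112,56,16,2)$. By (5) and (6), all claims about exceptional vectors follow.

From now on, $a$ is not exceptional. By (5) and (6), both parts of the theorem follow from
$$q_X(T)\le0.998\,\Pr[|X|<1].\tag{$*$}$$
By (5), $(*)$ holds in particular if $q_S(1)\le0.499$.

We argue by induction on $n$, and use the hypothesis in two forms.

**(H1)** A Rademacher sum $W$ with fewer than $n$ weights and variance at most 1 satisfies $q_W(1)\le\frac12$, unless it has variance 1 and is exceptional. For variance below 1, this follows from (b) applied to the normalized sum.

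**(H2)** If $X'$ has at most $n-2$ weights, $T'>0$ and $\operatorname{Var}X'\le T'$, then $q_{X'}(T')\le\Pr[|X'|<1]$, unless $\operatorname{Var}X'=T'$ and the sum (4) is exceptional. This follows from (H1) and (5).

If $a_1\le0.3$, Lemma 4 gives $q_S(1)\le Q(.4,.3)\le.499$. So assume $a_1>0.3$. Sections 4–6 cover the remaining cases.

## 4. The case $a_1+a_2<1$ and $a_2\le\frac23a_1$

Define the following functions of $a_1$:
$$\sigma=\sqrt{1-a_1^2},\qquad t=\frac{1-a_1}\sigma,\qquad h=\frac{2a_1}{3\sigma},\qquad u=\frac1t-2h=\frac{1-a_1/3}{\sigma}.$$
The sum $Y=S_1/\sigma=tX$ has variance 1, and its weights are less than $t$ and at most $h$. By (1),
$$2q_S(1)=q_Y(t)+q_Y(1/t).$$

**Suppose $a_1\le0.6$.** As $a_1$ increases, $t$ decreases and $h$ increases. The function $u$ has its minimum $\sqrt8/3$ at $a_1=\frac13$ and increases afterwards.

On each interval below, we bound $q_Y(1/t)\le Q(u,h)$ using the least values of $u$ and $h$. For $q_Y(t)$, the first row uses Lemma 4(i) with threshold $t(.41)$ and weight bound $h(.41)$. The other rows use Lemma 4(ii) and the least value of $t$.

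| $a_1$ | bound on $q_Y(t)$ | bound on $q_Y(1/t)$ |
|---|---|---|
| $[.30,.41]$ | $Q(.047,.299)\le.737$ | $Q(.942,.209)\le.259$ |
| $[.41,.47]$ | $Q(0,.300)\le.770$ | $Q(.946,.299)\le.228$ |
| $[.47,.53]$ | $Q(0,.277)\le.787$ | $Q(.955,.354)\le.209$ |
| $[.53,.60]$ | $Q(0,.250)\le.808$ | $Q(.970,.416)\le.188$ |

Each row sums to at most $.998$, so $q_S(1)\le.499$.

**Suppose $a_1>0.6$.** Then $t<\frac12$. Put $r=1/t-2t\ge1$, $R_1=R(0,t/2)$ and $R_2=R(r,t)$. We have $R_1=t(t+c)/(2+tc)$ with $t<c<.71$, so $.84t^2\le R_1\le1$. Since $J(r)\ge1.4r$,
$$R_2=\frac{t+2(1-t^2)J(r)}t\ge\frac{t+2.1r}t=\frac{2.1-3.2t^2}{t^2}\ge\frac{1.3}{t^2}.$$
Thus $R_1R_2\ge1.09$, and Lemma 4 gives
$$\frac{q_X(T)}{\Pr[|X|<1]}=\frac{q_Y(1/t)}{1-q_Y(t)}\le\frac{1+R_1}{R_1+R_1R_2}\le\frac2{2.09}.$$
This proves $(*)$.

## 5. The case $a_1+a_2<1$ and $a_2>\frac23a_1$

Put $A=a_1+a_2$ and $\delta=a_1-a_2$. Then $\frac12<A<1$ and $\delta<A/5$. Let
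$$Y=\sum_{i\ge3}a_i\varepsilon_i,\qquad U=\delta\varepsilon+Y.$$
We have $\operatorname{Var}Y\le\sigma^2:=1-A^2/2$ and $\operatorname{Var}U=1-2a_1a_2\le1-.48A^2$. Conditioning on $\varepsilon_1\varepsilon_2$ gives
$$4q_S(1)=2q_U(1)+q_Y(1-A)+q_Y(1+A).\tag7$$
It suffices to show that (7) is at most $1.996$.

The weights of $Y$ are at most $A/2$, so $q_Y(1+A)\le Q(\frac1\sigma,\frac A{2\sigma})$. This bound decreases in $A$, which gives the following values.

| range | bound on $q_Y(1+A)$ |
|---|---|
| $A\ge.5$ | $Q(1.069,.267)\le.193$ |
| $A\ge.625$ | $Q(1.114,.348)\le.160$ |
| $A\ge2/3$ | $Q(1.133,.377)\le.149$ |
| $A\ge.7$ | $Q(1.150,.402)\le.139$ |

### 5.1. $A\ge.72$ and $a_3\le.28$

Here $U$ has weights at most $.28$ and variance at most $.7512$. So $q_U(1)\le Q(.507,.323)\le.424$, and (7) is at most $.848+1+.139=1.987$.

### 5.2. $A<.72$ and $a_3<1-A$

Lemma 4(ii) gives $q_Y(1-A)\le Q(0,\frac{1-A}{2\sigma})$, and this bound increases in $A$. The weights of $U$ are at most $\min(A/2,1/3)$. We obtain the following bounds.

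| $A$ | weight and variance bounds for $U$ | bound on $q_U(1)$ | bound on $q_Y(1-A)$ |
|---|---|---|---|
| $[.5,.625]$ | $.3125,\ .88$ | $Q(.399,.333)\le.481$ | $Q(0,.209)\le.840$ |
| $[.625,.72]$ | $1/3,\ .8125$ | $Q(.369,.369)\le.479$ | $Q(0,.162)\le.877$ |

So (7) is at most $.962+.840+.193=1.995$ in the first row, and at most $.958+.877+.160=1.995$ in the second.

### 5.3. The remaining range

Now $x:=a_3$ satisfies $.28<x<\frac12$ and $A+x\ge1$. Hence $A\ge\frac23$ and $q_Y(1+A)\le.149$. From $(a_1-x)(a_2-x)\ge0$ we get
$$a_1a_2\ge x(A-x)\ge x\max(1-2x,\,x).\tag8$$

**Suppose $a_4\le\frac14$.** The sum $V=U-x\varepsilon_3$ has weights at most $\frac14$, and
$$2q_U(1)=q_V(1-x)+q_V(1+x).$$
By (8), $\operatorname{Var}V\le\tau^2$, where $\tau^2=1-2x+3x^2$ for $x\le\frac13$ and $\tau^2=1-3x^2$ for $x\ge\frac13$. The function $\tau$ decreases in $x$, and $\tau\ge\frac12$. Moreover $(1-x)/\tau\ge\sqrt{2/3}$, because $3(1-x)^2-2\tau^2$ equals $(1-3x)(1+x)$ and $(1-3x)^2$ in the two ranges.

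We bound $q_V(1-x)$ by applying Lemma 4 to $V/\tau$ at threshold $\sqrt{2/3}$. The first two rows below use part (i) with the largest value of $1/(4\tau)$, and the third uses part (ii). Also $q_V(1+x)\le Q\big(\frac{x+1/2}\tau,\frac1{4\tau}\big)$, and this bound decreases in $x$.

| $x$ | bound on $q_V(1-x)$ | bound on $q_V(1+x)$ |
|---|---|---|
| $[.28,1/3]$ | $Q(.204,.306)\le.622$ | $Q(.949,.304)\le.225$ |
| $[1/3,.38]$ | $Q(.152,.332)\le.640$ | $Q(1.020,.306)\le.199$ |
| $[.38,.5]$ | $Q(0,.408)\le.689$ | $Q(1.168,.332)\le.148$ |

So (7) is at most $.847+1+.149=1.996$.

**Suppose $a_4>\frac14$.** Conditioning on $\varepsilon_3\varepsilon_4$ gives $2q_U(1)=q_{U_+}(1)+q_{U_-}(1)$, where
$$U_\pm=\delta\varepsilon+(a_3\pm a_4)\varepsilon'+\sum_{i\ge5}a_i\varepsilon_i,\qquad\operatorname{Var}U_\pm=1-2a_1a_2\pm2a_3a_4 .$$
Both $\delta$ and $a_3-a_4$ are less than $\frac14$. By (8),
$$\operatorname{Var}U_-\le1-2x\max(1-2x,x)-x/2\le.6136,$$
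since the middle expression is convex on $[.28,\frac13]$ and decreasing afterwards. Put $b=a_5$. We claim that
$$q_{U_-}(1)\le.356,\qquad\text{and}\qquad q_{U_-}(1)\le.342\ \text{ if } b\ge.3.\tag9$$

If $b\le\frac14$, then $q_{U_-}(1)\le Q(.638,.319)\le.356$.

If $b>\frac14$, let $W=U_--b\varepsilon_5$, whose weights are at most $b$. Since $(a_1-b)(a_2-b)\ge0$ and $a_4\ge b$,
$$a_1a_2+b^2+a_3a_4\ge b(A+a_3)\ge b .$$
Therefore $\operatorname{Var}W\le(1-b)^2$.

Equality forces $a_2=\dots=a_5=b$ and $a_1=1-2b$. In that case $b\le\frac13$, and the weights of $W/(1-b)$ are at most $\frac b{1-b}\le\frac12$. So $W/(1-b)$ could be some $E_m$ only if $m=3$ and $b=\frac13$. That would give $a=N$, which is excluded.

By (H1), and the value for $N$ found in Section 3, it follows that $q_W(1-b)\le\frac{65}{128}$. Applying Lemma 4(i) to $q_W(1+b)$, we get
$$q_{U_-}(1)\le\tfrac12\Big(\tfrac{65}{128}+Q\big(1,\tfrac b{1-b}\big)\Big).$$
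Since $Q(1,\frac13)\le.199$ and $Q(1,\frac37)\le.176$, claim (9) follows.

Next, $\operatorname{Var}U_+\le1$. Suppose that $U_+$ has variance 1 and is exceptional. Then $a_1=\dots=a_4=x$, and $U_+$ has the weight $2x\in[\frac23,1)$. So it is $E_m$ with $m\ge5$ and $2x=\frac{m-1}{m+1}$. As $m=5$ would give $a=N$, we have $m\ge7$. Then $U_-$ has weights at most $\frac14$ and variance $1-4x^2\le\frac7{16}$, so $q_{U_-}(1)\le Q(.75,.37)\le.284$. Hence (7) is at most $\frac{65}{128}+.284+1+.149<1.95$.

Otherwise $q_{U_+}(1)\le\frac12$ by (H1), and we finish using (9).

- If $A\ge.7$, then (7) is at most $.5+.356+1+.139=1.995$.
- If $b\ge.3$, then (7) is at most $.5+.342+1+.149=1.991$.
- If $A<.7$ and $b<.3$, condition on $\varepsilon_3\ne\varepsilon_4$. Then $Y$ becomes a Rademacher sum with weights less than $.3<1-A$ and variance at most $\frac79$. So $q_Y(1-A)\le\frac12+\frac12Q(0,.162)<.94$, and (7) is at most $.5+.356+.94+.149=1.945$.

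## 6. The case $a_1+a_2\ge1$

Relabel the signs so that $X=\sum b_i\varepsilon_i$ with $b_i=a_{i+1}/(1-a_1)$. Then
$$b_1\ge1,\qquad T=\sum b_i^2=1+\frac{2a_1}{1-a_1}\ge2b_1+1 .$$

### 6.1. $b_2<1$

Put $b=b_1$, $Y=X-b\varepsilon_1$, $\sigma^2=\operatorname{Var}Y$ and $G(y)=\Pr[Y\ge y]$. Let $I=(b-1,b+1)$ and $z=T-b=\sigma^2+b^2-b$. Then $z\ge\max(\sigma^2,b+1)$, and by (1),
$$\Pr[|X|<1]=\phi:=\Pr[Y\in I],\qquad q_X(T)\le H:=G(z)+G(z+2).$$
We show that $H\le.998\phi$. We may assume $\sigma>0$.

Let $f_0$ be the ramp for $I$ rising from 0 to 1. The weights of $Y$ are less than 1, so $(f_0,\mathbf 1_I)$ is admissible. Also $yf_0(y)\ge0$ for all $y$, since $b\ge1$.

**Suppose $\sigma^2\ge3.1$.** Take $1-2/\sigma^2$ times this pair, plus $2/\sigma^2$ times the (A3) pair for $(b-1,\infty)$ with $h=1$ and $f(0)=0$. Lemma 3 gives
$$\sigma^2\phi\ge\mathbb E[\Psi(Y);\,Y\ge b+1],\qquad\Psi(y)=y-2+\frac{2y(y-b-1)}{\sigma^2}.$$
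The function $\Psi$ is nonnegative on $[b+1,\infty)$. We have $z\ge\sigma^2$ and $z-b-1\ge\sigma^2-2$. Hence $\Psi(y)\ge3\sigma^2-6\ge1.06\sigma^2$ for $y\ge z$, and $\Psi(y)\ge3\sigma^2$ for $y\ge z+2$. So $\phi\ge1.06H$.

**Suppose $\sigma^2<3.1$.** Let $\xi=(Y-z)_+$. By (A1) and Lemma 3,
$$\sigma^2\,\mathbb E\xi\ge\tfrac12\mathbb E[Y\xi^2]\ge2(\sigma^2+2)G(z+2)\ge\sigma^4G(z+2).$$
Therefore $M:=\mathbb E[Y;\,Y\ge z]=zG(z)+\mathbb E\xi\ge\sigma^2H$. It remains to prove $M\le.998\sigma^2\phi$.

If $b_2\le.45$, use (A3) for $I$ with $h=.45$. This function rises from 0 to $1.1$, so $1.1M\le\sigma^2\phi$.

If $h:=b_2>.45$, put $Z=Y-h\varepsilon_2$. Let $\mathcal E$ be the event $Z+h\in I$, and let $\eta=Z+h-(b-1)$. For the pair $(f_0,\mathbf 1_I)$, we have $\Delta(Z-h,Z+h)\ge\frac12-\frac\eta{4h}$ on $\mathcal E$. Considering the event $\mathcal E\cap\{\varepsilon_2=1\}$ also gives
$$\mathbb E[Yf_0(Y)]\ge M+\tfrac14\mathbb E[\eta^2;\mathcal E].$$
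Keeping only the term for $\varepsilon_2$ in (2), we obtain
$$\sigma^2\phi-M\ge\mathbb E\Big[\frac{h^2}2-\frac{h\eta}4+\frac{\eta^2}4;\ \mathcal E\Big]\ge\frac7{16}h^2\Pr[\mathcal E].\tag{10}$$

To bound $\Pr[\mathcal E]$, let $g$ be a ramp for $I-h$. For $y>b-1+h$, both $I-h$ and $(-y,y)$ contain $(b-1-h,\,b-1+h)$, so $g(y)-g(-y)\ge h$. Lemma 3 for $Z$ gives
$$(\sigma^2-h^2)\Pr[\mathcal E]\ge\mathbb E\big[Z\,(g(Z)-g(-Z));\,Z>0\big]\ge h^2\Pr[Z-h\in I]=h^2\big(2\phi-\Pr[\mathcal E]\big).$$
So $\Pr[\mathcal E]\ge2h^2\phi/\sigma^2$, and (10) yields
$$M\le\Big(1-\frac{7h^4}{8\sigma^4}\Big)\sigma^2\phi\le.997\,\sigma^2\phi .$$

### 6.2. $b_2\ge1$

Now put $Y=\sum_{i\ge3}b_i\varepsilon_i$, $\sigma^2=\operatorname{Var}Y$, $G(y)=\Pr[Y\ge y]$ and $\phi(w)=\Pr[|Y-w|<1]$. Let $B=b_1+b_2$, $d=b_1-b_2$ and $z=T-B\ge\sigma^2$. Conditioning on $\varepsilon_1\varepsilon_2$ gives
$$\begin{aligned}2\Pr[|X|<1]&=\phi(d)+\phi(B),\\ 2q_X(T)&=G(z)+G(T-d)+G(T+d)+G(T+B)\le4G(z).\end{aligned}\tag{11}$$

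**Step 1: $\phi(B)\ge G(T-d)+G(T+B)$.**

Each of the three events implies $Y>B-1$. Reveal the terms of $Y$ one at a time, and stop when the partial sum $s$ first exceeds $B-1$. It suffices to prove the inequality conditionally on each such stopped history.

Let $b_k$ be the last weight revealed, let $Z$ be the unrevealed sum, and put $w=B-s$. Then $0<1-w\le b_k$, so
$$\operatorname{Var}(w\varepsilon+Z)\le w^2+\sigma^2-(1-w)^2<\sigma^2+2w.$$
By (H2) with $T'=\sigma^2+2w$, and by (1),
$$\Pr[|s+Z-B|<1]\ge\Pr[s+Z\ge\sigma^2+B]+\Pr[s+Z\ge\sigma^2+B+2w].$$
Finally, $\sigma^2+B\le T-d$ because $2b_1\le b_1^2+b_2^2$, and $\sigma^2+B+2w\le T+B$ because $w<1$.

**Step 2: $G(T+d)\le\frac12G(z)$.**

This is trivial if $\sigma=0$. Otherwise apply (A2) to the half-open interval $[z,T+d)$, which has length $2b_1$, with the ramp starting at 0. Lemma 3 gives
$$\sigma^2\big(G(z)-G(T+d)\big)\ge b_1(T+d)\,G(T+d)\ge\sigma^2G(T+d).$$

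**Step 3: $\phi(d)\ge1.1\,G(z)+G(T+d)$.**

By Step 2, it is enough to have $\phi(d)\ge1.6\,G(z)$. Let $X'=d\varepsilon+Y$ and $T'=T-2b_1\ge1$. Then
$$\operatorname{Var}X'=T-2b_1b_2\le T',\qquad\Pr[|X'|<1]=\phi(d),$$
and $q_{X'}(T')=G(z-2d)+G(z)\ge2G(z)$. So (H2) gives $\phi(d)\ge2G(z)$, unless $b_2=1$ and the sum (4) is exceptional.

In that case write $S'=\alpha\varepsilon'+(1-\alpha)X'$, where $\alpha=\frac{T'-1}{T'+1}\in[0,1)$ is either zero or a weight of $S'$. There are three possibilities.

- *$S'$ is $E_m$ and $\alpha=\frac{m-1}{m+1}$.* Then $X'$ has $m$ weights equal to 1, so $d\in\{0,1\}$. If $d=0$, then $a=E_{m+2}$, which is excluded. If $d=1$, then $b_1=2$ and the other weights of $X$ equal 1. So $\sum b_i<T$, and $G(z)=0$.

- *$S'$ is $E_3$ and $\alpha=0$.* Then $\phi(d)=\frac38=\frac35q_{X'}(T')\ge1.2\,G(z)$. Also $G(T+d)=0$, since $|Y|\le2<T$. So Step 3 holds directly.

- *$S'$ is $N$, or $S'$ is $E_m$ with $m\ge5$ and $\alpha\in\{0,\frac2{m+1}\}$.* By (5), $q_{X'}(T')\le\phi(d)+\frac1{16}$. We check that $\phi(d)\ge\frac14$. If $\alpha=0$, then $\phi(d)\ge\frac{15}{32}$. If $S'$ is $N$ and $\alpha=\frac13$, then $\phi(d)=\frac{70}{256}$. In the remaining case, $X'$ is distributed as $\varepsilon+D$, where $D$ has $m-1$ weights equal to $\frac2{m-1}$. Then
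$$\phi(d)=\Pr[0<D<2]\ge\tfrac12\big(1-\tfrac38\big)-\tfrac1{16}=\tfrac14.$$
Therefore $\phi(d)\ge\frac45q_{X'}(T')\ge1.6\,G(z)$.

This proves Step 3. Steps 1 and 3, together with (11), give
$$2\Pr[|X|<1]-2q_X(T)\ge\tfrac1{10}G(z)\ge\tfrac1{20}q_X(T).$$
Hence $q_X(T)\le\frac{40}{41}\Pr[|X|<1]$, which implies $(*)$.

This completes the induction and the proof of Theorem 1. ∎
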